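# Ricci flow with prescribed boundary conformal class and mean curvature, from the scalar heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gianniotis's existence and uniqueness theorem for the Ricci flow on a compact manifold with boundary. It includes the geometric lower bound for the existence time and the regularity at the initial corner. The flat linearized problem is solved explicitly by scalar heat equations, and the rest of the analysis follows by rescaling.

## 1. Introduction

Let $M^{n+1}$ be a compact manifold with boundary, with interior $M^\circ$. We take $n\ge2$, as does [G] (see the proof of Theorem 3.1 there). Write $g^T$ for the induced metric on $\partial M$ and $H(g)$ for the mean curvature. We study

$$\partial_tg=-2\operatorname{Ric}(g)\ \text{ on }M,\qquad H(g)=\eta,\quad [g^T]=[\gamma]\ \text{ on }\partial M,\tag{1}$$

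where $\eta(t)$ is a function and $\gamma(t)$ a metric on $\partial M$. The last condition says $\pi_\gamma g=0$, where $\pi_\gamma u=u^T-\frac1n(\operatorname{tr}_\gamma u^T)\gamma$.

Fix $\alpha\in(0,1)$. All spaces $C^s$ are parabolic, so a time derivative counts as two space derivatives. Their norms are written $|\cdot|_s$.

The equation $\partial_tg=-2\operatorname{Ric}(g)$ determines a Taylor series in $t$ from a smooth initial metric $g_0$. By Borel's lemma some smooth family $\bar g(t)$ has this series. Call the data **$k$-compatible** if, on $\partial M\times\{0\}$,

$$\partial_t^j(H(\bar g)-\eta)=0\quad(2j\le k+1),\qquad \partial_t^j(\pi_\gamma\bar g)=0\quad(2j\le k+2).$$

These are the conditions necessary for a $C^{k+2}$ solution, and they are the ones imposed in [G, §5].

Let $i_b$ be the width of the normal collar of $\partial M$. The inequality $i\ge i_0$ means that the injectivity radius at each interior point $p$ is at least $\min(i_0,\frac12\operatorname{dist}(p,\partial M))$.

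**Theorem 1.** *Let $g_0,\gamma,\eta$ be smooth, with $H(g_0)=\eta(0)$ and $[g_0^T]=[\gamma(0)]$. Suppose that*

$$|\operatorname{Ric}(g_0)|,\ |\operatorname{scal}(g_0^T)|,\ |\operatorname{scal}(\gamma(0))|\le C,\qquad i(g_0),\ i_b(g_0)\ge C^{-1},$$

$$|\gamma|_{1+\alpha},\ |\gamma^{-1}|_0,\ |\eta|_\alpha\le C,\qquad C^{-1}\gamma(0)\le g_0^T\le C\gamma(0),$$

*with Hölder norms taken in a fixed finite atlas of $\partial M$. There is $T>0$, depending only on $C,n,\alpha$ and that atlas, with the following properties.*

**(a)** *Problem (1) has a smooth solution $g(t)=\psi_t^*\hat g(t)$ on $M\times(0,T]$. Here $\psi_t$ is a smooth family of diffeomorphisms fixing $\partial M$ pointwise. The family $\hat g\in C^{1+\alpha}(M\times[0,T])$ is smooth off $\partial M\times\{0\}$, and $\hat g(0)=g_0$. Thus $g(t)\to g_0$ in the $C^{1,\alpha}$ Cheeger–Gromov sense, and smoothly in that sense away from $\partial M$.*

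**(b)** *If the data are $k$-compatible, $k\ge0$, then $\hat g\in C^{k+2+\alpha}$ and $\psi\in C^{k+2}$ on $M\times[0,T]$. In particular:*

- *the convergence is in $C^{k+2,\alpha}$;*
- *$g\in C^{k+1}(M\times[0,T])\cap C^\infty(M^\circ\times[0,T])$;*
- *$g(0)=\psi_0^*g_0$, where $\psi_0$ is a $C^{k+2}$ diffeomorphism that fixes $\partial M$ and is smooth in $M^\circ$;*
- *$\operatorname{Rm}(g)\in C^k(M\times[0,T])$, with initial value $\psi_0^*\operatorname{Rm}(g_0)$.*

**(c)** *On any interval $[0,T']$, a $C^3$ solution of (1) is determined by $g(0)$, $[\gamma]$ and $\eta$.*

### Previous work

Shen [Sh] proved short-time existence for umbilic boundaries, and Pulemotov [P] for boundaries of constant mean curvature. Anderson [A2] introduced the boundary conditions in (1) for the Einstein equations. Chow [C] treats arbitrary initial metrics under a different condition, which makes the boundary totally geodesic for $t>0$.

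Theorem 1 is essentially Theorems 1.2 and 1.3 of Gianniotis [G], whose proof is the only one I know. Our statement is slightly stronger. The Hölder exponent is arbitrary, no bound on the diameter or on the injectivity radius of $g_0^T$ is assumed, and (b) gains a derivative when $k=0$. The appendix also recovers [G, Theorem 1.1] on the Ricci–DeTurck flow.

### What is new

The contribution is the proof, which makes four simplifications.

1. An explicit solution of the flat model (§2) replaces Solonnikov's theory [So] of general parabolic boundary systems.
2. We work in $C^{1+\alpha}$, in divergence form. The nonlinear estimate is then the algebra property of Hölder spaces (§3). This replaces the term-by-term fractional Sobolev estimates of [G, §4.1].
3. We continue the solution to $t<0$ by $\bar g$, so the corner becomes an ordinary boundary point (§4). Taking $\bar g$ as background also makes the compatibility conditions of the two flows identical.
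4. A direct construction of boundary charts (§5) replaces the compactness theorem of [AKKLT] and the subsequent $W^{2,p}$ estimate. It needs only Hölder mean curvature, whereas that theorem is stated for Lipschitz mean curvature.

We keep DeTurck's trick [D]. From [G] we keep the gauge condition on $\partial M$, the time-dependent background, the evolution equation of the DeTurck field, and the use of harmonic map flow for uniqueness. Koch and Lamm [KL] used the divergence form for rough data on $\mathbb R^n$. The boundary heat equation in §2 is analogous to the boundary wave equation of An and Anderson [AA], and its symbol appears in the computation in [G, §3].

### Classical tools

Let $s\in\{1+\alpha,2+\alpha,\dots\}$ and $t\in[0,1]$. Let $C_0^s$ consist of the functions whose extension by zero to $t<0$ is $C^s$. Put

$$Z^{1+\alpha}=\{f+\partial_if^i: f\in L^\infty,\ f^i\in C^\alpha\},\qquad Z^s=C_0^{s-2}\quad(s>2),$$

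$$X^s=\{u\in C_0^s:\partial_tu\in Z^s\},$$

with the quotient and graph norms. Let $P=\partial_t-\Delta$. A function is *caloric* if $Pu=0$.

**(H) The scalar heat equation.** On Euclidean space, $P:X^s\to Z^s$ is an isomorphism. On the half-space $\{x^0\ge0\}$, so are

$$u\mapsto(Pu,u|_{x^0=0})\in Z^s\times C_0^s,\qquad u\mapsto(Pu,\partial_0u|_{x^0=0})\in Z^s\times C_0^{s-1}.$$

Bounded continuous caloric functions that vanish on the parabolic boundary are zero.

These are the Hölder estimates for heat potentials [LSU, Ch. IV, §§1–2] and the maximum principle. For $s=1+\alpha$, extend $f,f^i$ evenly and take $E*f+\partial_iE*f^i$, where $E$ is the heat kernel. Then correct the boundary data by a double or single layer potential.

**(A) Interior harmonic radius** [A1]. Suppose that on a relatively compact ball $B_r(p)\subset M^\circ$ we have $|\operatorname{Ric}|\le C$ and injectivity radius at least $r$. Then near $p$ there are coordinates on a ball of radius $1/c$ with $|g|_{1+\alpha}+|g^{-1}|_0\le c$, where $c=c(n,\alpha,C,r)$.

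We also use textbook scalar elliptic estimates [GT], and Schauder theory for linear parabolic Dirichlet problems with scalar principal part [LSU].

## 2. The flat model

For a symmetric 2-tensor $u$ on $\mathbb R^{n+1}_+=\{x^0\ge0\}$, write

$$\sigma=u_{00},\qquad v=(u_{0\mu})_{\mu=1}^n,\qquad \tau=\sum_{\mu=1}^nu_{\mu\mu},\qquad q=\pi u,$$

where $\pi=\pi_\delta$. In this section $\nabla$, $\operatorname{div}$ and $\Delta'$ act only in $x^1,\dots,x^n$. Put $\kappa=1-2/n\ge0$.

The linearization of the mean curvature at $\delta$ is

$$H'(u)=\operatorname{div}v-\tfrac12\partial_0\tau .$$

The Bianchi operator $\beta(u)_j=\partial_iu_{ij}-\frac12\partial_j\operatorname{tr}u$ has normal and tangential parts

$$\beta_0(u)=\tfrac12\partial_0\sigma+H'(u),\qquad \beta^T(u)=\partial_0v-\tfrac\kappa2\nabla\tau-\tfrac12\nabla\sigma+\operatorname{div}q.$$

Define

$$L_0u=\big(Pu,\ (\beta(u),H'(u))|_{x^0=0},\ \pi u|_{x^0=0}\big),\qquad Y^s=Z^s\times C_0^{s-1}\times C_0^s,$$

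where the last factor consists of trace-free tangential tensors.

**Proposition 2.** *$L_0:X^s\to Y^s$ is an isomorphism.*

*Proof.* Prescribe $Pu=F$ and the boundary values $\beta_0=G_0$, $\beta^T=G$, $H'=D$, $q=q_*$. By (H), we can solve $Pu=F$ one component at a time with the boundary conditions

$$q=q_*,\qquad\partial_0\sigma=2(G_0-D),\qquad\partial_0\tau=-2D,$$

$$\partial_0v=G+\tfrac\kappa2\nabla\tau+\tfrac12\nabla\sigma-\operatorname{div}q .$$

Now $q$, $\beta^T$ and $\beta_0-H'$ are correct, but $H'=D+\operatorname{div}v$.

To remove this error, solve the heat equation *on the boundary*

$$\partial_t\varphi-(1+\kappa)\Delta'\varphi=\operatorname{div}v,\tag{2}$$

and extend $\varphi$ to a caloric function on the half-space. Since $\operatorname{div}v\in C_0^{s-1}$, (H) gives $\varphi\in C_0^{s+1}$. Replace

$$\tau\ \text{ by }\ \tau+2\partial_0\varphi,\qquad v\ \text{ by }\ v+\kappa\nabla\varphi.$$

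This leaves $Pu$, $q$, $\beta^T$ and $\beta_0-H'$ unchanged. On the boundary it changes $H'$ by

$$\kappa\Delta'\varphi-\partial_0^2\varphi=(1+\kappa)\Delta'\varphi-\partial_t\varphi=-\operatorname{div}v.$$

So $L_0$ has a bounded right inverse.

Suppose $L_0u=0$. Then $q=0$ and $\sigma=0$ by (H). The functions $\partial_0v-\frac\kappa2\nabla\tau$ and $\operatorname{div}v-\frac12\partial_0\tau$ are bounded, continuous and caloric. They vanish on the parabolic boundary, hence everywhere. Thus $\partial_0^2\tau=\kappa\Delta'\tau$, and so $\partial_t\tau=(1+\kappa)\Delta'\tau$ on each slice $x^0=\text{const}>0$. Therefore $\tau=0$. Finally $v$ has zero Neumann data, so $v=0$. ∎

## 3. The Ricci–DeTurck problem

Given background metrics $\tilde g(t)$, let $W^k=g^{ij}(\Gamma_{ij}^k-\tilde\Gamma_{ij}^k)$. The Ricci–DeTurck problem is $\Phi(g)=0$, $g(0)=g_0$, where

$$\Phi_1(g)=\partial_tg+2\operatorname{Ric}(g)-\mathcal L_Wg,\qquad\Phi_2(g)=(W,H(g)-\eta)|_{\partial M},\qquad\Phi_3(g)=\pi_\gamma g.$$

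In coordinates,

$$\begin{aligned}\Phi_1(g)&=\partial_tg-\partial_i\big(g^{ij}\partial_jg+A^i(g,\tilde\Gamma)\big)-Q(g,\partial g,\tilde\Gamma),\\ \Phi_2(g)&=b^i(g)\partial_ig+b(g,\tilde\Gamma)-(0,\eta).\end{aligned}\tag{3}$$

Here $A^i,Q,b^i,b$ are universal smooth functions. The terms $A^i$ and $b$ are linear in $\tilde\Gamma$, the term $Q$ is quadratic in $(\partial g,\tilde\Gamma)$, and $b^i(\delta)\partial_iu=(\beta(u),H'(u))$.

Indeed, for $\tilde\Gamma=0$ the first line is DeTurck's identity. The background adds $\mathcal L_Vg$ with $V^k=g^{ij}\tilde\Gamma^k_{ij}$, and this equals $\partial_i(g_{jk}V^k)+\partial_j(g_{ik}V^k)$ plus terms bilinear in $V$ and $\partial g$.

Formula (3) defines $\Phi_1(g)$ as a distribution when $g\in C^{1+\alpha}$. By smooth approximation, it does not depend on the coordinates.

A *chart of radius $r$ at $p$* is a smooth chart $x$ with image $B_r(x(p))\cap\mathbb R^{n+1}_+$. The data have *size at most $K$* if every $p\in M$ has a chart of radius $1/K$ in which, for $t\le1/K$:

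- $g_0,\tilde g,\gamma$ and their inverses have $C^{1+\alpha}$ norm at most $K$;
- $|\eta|_\alpha\le K$.

We will use the transformation law

$$\partial_i\partial_jy^k=\Gamma_{ij}^l\,\partial_ly^k-\Gamma'^k_{ab}(y)\,\partial_iy^a\partial_jy^b.\tag{4}$$

It shows that if a metric and its inverse are bounded in $C^{1+\alpha}$ in two charts, then the differential of the transition map is locally bounded in $C^{1+\alpha}$.

**Proposition 3.** *Suppose the data have size at most $K$ and $\Phi_2(g_0),\Phi_3(g_0)$ vanish at $t=0$. Then the Ricci–DeTurck problem has a solution in $C^{1+\alpha}(M\times[0,T])$. Both $T$ and a bound for the solution in the given charts depend only on $n,\alpha,K$. Two $C^{1+\alpha}$ solutions with the same data agree on their common time interval.*

*Proof.* Constants $c$ depend only on $n,\alpha,K$.

*Rescaling.* Multiply lengths by $R^2$ and time by $R^4$, with $R$ large. It suffices to solve for $t\in[0,1]$. Dilate the chart at $p$, and make $g_0(p)=\delta$ by a linear map preserving the half-space. On the ball of radius $10R$ we then have

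$$|g_0-\delta|_{1+\alpha}+|\tilde\Gamma|_\alpha+|\eta|_\alpha+|\pi_\gamma-\pi|_{1+\alpha}\le c/R.\tag{5}$$

For the last term, note that $\pi_\gamma$ depends only on $[\gamma]$ and that $[\gamma(0)]=[g_0^T]$. In such a chart, $\pi$ identifies $\gamma$-trace-free tensors with $\delta$-trace-free ones, and we use this identification.

Choose a maximal $R$-separated set $\{p_a\}$. By volume comparison in the charts, the balls of radius $10R$ at these points have bounded overlap. Take a partition of unity $\theta_a$ supported in the balls of radius $3R$. Take cutoffs $\chi_a$ equal to $1$ on those of radius $4R$ and supported in those of radius $5R$. Building these from dilated bump functions, we get $|\partial\theta_a|_{1+\alpha}+|\partial\chi_a|_{1+\alpha}\le c/R$.

Define $X=X^{1+\alpha}$ and $Y=Y^{1+\alpha}$ on $M$ by taking the maximum of the norms over the balls of radius $6R$. By (4), changing charts costs only a factor $c$.

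*The linearization.* The map $u\mapsto\Phi(g_0+u)$ sends a small ball of fixed radius in $X$ into $Y$. Hölder spaces are Banach algebras, so (3) and (5) give

$$\|\Phi(g_0)\|_Y\le c/R,\qquad\|D\Phi(g_0+u)-L\|\le c\|u\|_X,\qquad\text{where }L=D\Phi(g_0).\tag{6}$$

In each chart the coefficients of $L-L_0$ are $O(1/R)$, in $C^\alpha$ for the first two components and in $C^{1+\alpha}$ for the third. Commutators with $\chi_a$ are also $O(1/R)$. Hence

$$\|L(\chi_au)-\chi_aL_0u\|_Y+\|L_0(\chi_au)-\chi_aLu\|_Y\le\frac cR\|u\|_X.\tag{7}$$

Put $Sy=\sum_a\chi_aL_0^{-1}(\theta_ay)$. By Proposition 2, (7) and bounded overlap, $\|S\|\le c$ and $\|LS-I\|\le c/R$. So $L$ is onto for large $R$. Likewise

$$\|u\|_X\le c\max_a\|L_0(\chi_au)\|_Y\le c\|Lu\|_Y+\frac cR\|u\|_X .$$

Thus $L$ is invertible and $\|L^{-1}\|\le c$.

*The fixed point.* By (6), $u\mapsto u-L^{-1}\Phi(g_0+u)$ has Lipschitz constant at most $\frac12$ on a ball $\|u\|_X\le\varepsilon$, with $\varepsilon$ independent of $R$. For large $R$ it maps this ball into itself. This proves existence, with $T=R^{-4}$.

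If $g$ is any $C^{1+\alpha}$ solution, then after rescaling $\|g-g_0\|_X\to0$ as $R\to\infty$. Here the equation $\Phi_1(g)=0$ controls $\partial_tg$ in $Z^{1+\alpha}$. So for large $R$ any two solutions lie in the ball, and they agree for a short time. Restarting at the last time up to which they agree proves uniqueness. ∎

## 4. Regularity

In this section the data are smooth.

**Lemma 4.** *Let $g$ be a $C^{1+\alpha}$ family of metrics near $(p,t_0)\in M\times\mathbb R$. If $p\in\partial M$, assume $[g^T]=[\gamma]$ at $(p,t_0)$. Let $s=k+2+\alpha$. If $\Phi(g)\in C^{s-2}\times C^{s-1}\times C^s$ near $(p,t_0)$, then $g\in C^s$ near $(p,t_0)$.*

*Proof.* Suppose $g\in C^m$ with $m\in\{1+\alpha,\dots,s-1\}$. We gain one derivative. Consider the linear operator

$$L_gw=\big(\partial_tw-\partial_i(g^{ij}\partial_jw),\ b^i(g)\partial_iw,\ \pi\pi_\gamma w\big).\tag{8}$$

Normalize $g(p,t_0)=\delta$, rescale about $(p,t_0)$, and translate $t_0$ to $\frac12$. This makes $|g-\delta|_m$ and $|\pi_\gamma-\pi|_{m+1}$ as small as we like on a fixed cylinder. Cut off the coefficients of $L_g-L_0$ outside a smaller cylinder. By Proposition 2 and a Neumann series, $L_g$ is then an isomorphism both $X^{1+\alpha}\to Y^{1+\alpha}$ and $X^{m+1}\to Y^{m+1}$.

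Let $\chi$ be a space-time cutoff supported in the smaller cylinder and equal to $1$ near our point. By (3), $\chi g\in X^{1+\alpha}$. The difference $L_g(\chi g)-\chi\Phi(g)$ has three components. The first is a smooth function of $(x,t,g,\partial g)$, the second is a smooth function of $(x,t,g)$, and the third is zero. Hence $L_g(\chi g)\in Y^{m+1}$, and the two isomorphisms give $\chi g\in X^{m+1}$. ∎

Let $g$ be the solution from Proposition 3. Halve $T$, so that $g$ exists beyond time $T$. By Borel's lemma choose a smooth $\bar g$ such that $\bar g(0)=g_0$ and $\Phi_1(\bar g)$ vanishes to infinite order at $t=0$. Extend the data smoothly to small negative times, and **set $g=\bar g$ for $t<0$**.

The extended $g$ is $C^{1+\alpha}$ and satisfies

$$\Phi(g)=\mathbf 1_{\{t<0\}}\,\Phi(\bar g).$$

The first component of the right side is smooth. Lemma 4 therefore gives all the regularity we need.

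**Corollary 5.** *The extended solution is smooth off $\partial M\times\{0\}$. It is $C^{k+2+\alpha}$ everywhere if, at $t=0$,*

$$\partial_t^j\Phi_2(\bar g)=0\quad(2j\le k+1),\qquad\partial_t^j\Phi_3(\bar g)=0\quad(2j\le k+2).$$

## 5. Charts from the geometric bounds

**Lemma 6.** *Under the hypotheses of Theorem 1, the data with background $\tilde g=g_0$ have size at most $K$, where $K$ depends only on $C,n,\alpha$ and the atlas of $\partial M$.*

*Proof.* Write $g=g_0$ and $h=g^T$. Constants $c$ have the stated dependence.

*Step 1: the boundary metric.* As in [G], write $h=e^{2f}\gamma(0)$, so $|f|\le c$. The conformal change formula for scalar curvature bounds $\Delta_{\gamma(0)}e^{(n-2)f/2}$ if $n>2$, and $\Delta_{\gamma(0)}f$ if $n=2$. Scalar $W^{2,p}$ estimates with $p$ large give $|h|_{1+\alpha}\le c$.

*Step 2: the collar.* Let $r=\operatorname{dist}(\cdot,\partial M)$, so that $g=dr^2+h_r$ for $r<1/C$. Along a normal geodesic,

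$$\partial_r\Delta r=-|\nabla^2r|^2-\operatorname{Ric}(\partial_r,\partial_r)\le-\tfrac1n(\Delta r)^2+C,\qquad \Delta r|_{r=0}=-\eta(0).$$

Thus $\Delta r\le c$. Also $\Delta r\ge-c$ for $r\le1/(2C)$, since otherwise $\Delta r$ would reach $-\infty$ before $r=1/C$. Integrating the identity gives $\int_0^{1/(2C)}|\nabla^2r|^2\,dr\le c$. Since $\partial_rh_r=2\nabla^2r$, Cauchy–Schwarz yields

$$e^{-c\sqrt r}h\le h_r\le e^{c\sqrt r}h\qquad(r\le1/(2C)).\tag{9}$$

*Step 3: doubling the radius.* This is a variant of the harmonic radius argument of [A1, AKKLT] that needs no limit manifold.

Call $\rho>0$ *good* if, after lengths are multiplied by $1/\rho$, each boundary point has a chart of radius $1$ with $|g-\delta|_{1+\alpha}\le\frac12$. All sufficiently small $\rho$ are good, because $g$ is smooth. We claim:

> There is $\rho_0=1/c$ such that if $\rho\le\rho_0$ is good, then $2\rho$ is good.

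Granting this, some $\rho\in(\rho_0,2\rho_0]$ is good. This gives charts at points within $\rho/4$ of $\partial M$, and (A) gives the others. By Step 1 and (4) applied to $h$, the bounds on $\gamma$ and $\eta$ transfer to these charts. The lemma follows.

To prove the claim, let $\rho$ be good and multiply lengths by $1/\rho$. Write $o(1)$ for quantities that tend to $0$ with $\rho$, uniformly under our hypotheses.

Fix $p\in\partial M$. An affine change of a chart of the fixed atlas gives boundary coordinates $y$, centred at $p$, with $|h-\delta|_{1+\alpha}=o(1)$ for $|y|\le10$. By (9), in the coordinates $z=(r,y)$ we have $g=\delta+o(1)$ uniformly on the half-ball $B_{10}^+$.

Let $x=(x^0,\dots,x^n)$ be $g$-harmonic on $B_{10}^+$ with the same boundary values as $z$. The maximum principle bounds $x$. Testing the equation with $x-z$ gives $\|x-z\|_{H^1}=o(1)$.

Every point of $B_9^+$ has a chart of radius $1/c$ in which $g$ and $g^{-1}$ are bounded in $C^{1+\alpha}$. Within distance $\frac14$ of $\partial M$ this holds because $\rho$ is good, and elsewhere it follows from (A). By (4), the boundary values $(0,y)$ are bounded in $C^{2+\alpha}$ in these charts. Schauder estimates then bound $x$ in $C^{2+\alpha}$ in these charts, over $B_8^+$.

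The functions $x-z$ and $\langle dx^i,dx^j\rangle-\delta^{ij}$ are therefore uniformly Lipschitz on $B_8^+$. They are $o(1)$ in $L^1$, hence $o(1)$ uniformly. By the $C^2$ bound, $x$ is a diffeomorphism on balls of a definite radius. Since $x=z+o(1)$, it is injective on $B_7^+$.

Moreover $x^0\ge0$, with equality exactly on $\partial M$. So $x(B_7^+)$ is open in the half-space. Its intersection with $B_6^+$ is relatively closed, again because $x=z+o(1)$, so it contains $B_6^+$. Thus $x$ gives a chart of radius $6$ at $p$. In this chart $u=g-\delta$ satisfies $|u|_{1+\alpha}\le c$ and $|u|_0=o(1)$. By interpolation, $|u|_1=o(1)$.

In harmonic coordinates $W=0$ for the background $\delta$. So (3) gives

$$-\Delta u=2\operatorname{Ric}(g)+Q(g,\partial u,0)+\partial_i\big((g^{ij}-\delta^{ij})\partial_ju\big),$$

and on the boundary

$$b^i(\delta)\partial_iu=(0,\eta(0))+\big(b^i(\delta)-b^i(g)\big)\partial_iu,\qquad\pi u=\pi(h-\delta).$$

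After our rescaling, the three right sides are $o(1)$ in $Z^{1+\alpha}$, $C^\alpha$ and $C^{1+\alpha}$ respectively. Take a spatial cutoff $\chi$ equal to $1$ on $B_2^+$ and supported in $B_3^+$. Then $L_0(t\chi u)=o(1)$ in $Y^{1+\alpha}$. Proposition 2, evaluated at $t=1$, gives $|u|_{1+\alpha}=o(1)$ on $B_2^+$. Hence $2\rho$ is good once $\rho_0$ is small. ∎

## 6. Proof of Theorem 1

**(a)** Let $\bar g$ be the formal Ricci flow of §1. Replace it by $g_0+\zeta(t/d)(\bar g-g_0)$, where $\zeta$ is a cutoff equal to $1$ near $0$. This preserves the Taylor series, and the new family tends to $g_0$ in $C^{1+\alpha}$ as $d\to0$.

Take $\tilde g=\bar g$ with $d$ small. By Lemma 6 the data have size at most $2K$. Proposition 3 and Corollary 5 give a Ricci–DeTurck solution $\hat g$ with the stated existence time and regularity.

Its field $W$ is smooth for $t>0$ and vanishes on $\partial M$. So

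$$\partial_t\psi=-W\circ\psi,\qquad\psi_T=\mathrm{id}$$

defines smooth diffeomorphisms for $0<t\le T$, which fix $\partial M$ pointwise. Then $g=\psi^*\hat g$ solves (1).

**(b)** The DeTurck field of $\bar g$ relative to itself is zero. Hence $\bar g$ also serves as the formal solution in §4, and the conditions in Corollary 5 are exactly $k$-compatibility. Thus $\hat g$, continued by $\bar g$, is $C^{k+2+\alpha}$, and $W=0$ for $t\le0$.

Put $e=\partial_t\hat g=-2\operatorname{Ric}+\mathcal L_W\hat g$ for $t>0$. The variation formula for $\Gamma$ and the contracted Bianchi identity give

$$\hat g^{ij}\partial_t\Gamma_{ij}=(\operatorname{div}e-\tfrac12d\operatorname{tr}e)^\sharp=\Delta_{\hat g}W+\operatorname{Ric}(W).$$

Consequently

$$\partial_tW=\Delta_{\hat g}W+\operatorname{Ric}(W)-e^{ij}(\Gamma_{ij}-\tilde\Gamma_{ij})-\hat g^{ij}\partial_t\tilde\Gamma_{ij}.$$

In a chart, $F=(\partial_t-\hat g^{ij}\partial_i\partial_j)W$ is therefore a smooth function of $(x,t,\hat g,\partial\hat g,\partial^2\hat g)$ for $t\ge0$. So it is $C^{k+\alpha}$ there.

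In the interior, $F$ is smooth across $t=0$ and vanishes for $t\le0$. By continuity, its derivatives of parabolic order at most $k$ vanish at $t=0$ up to the boundary. Hence $F\in C^{k+\alpha}$ across $t=0$. Since $W=0$ on $\partial M$, scalar Schauder theory gives $W\in C^{k+2+\alpha}$.

The flow $\psi$ thus extends to $t=0$ as a $C^{k+2}$ family of diffeomorphisms, smooth on $M^\circ\times[0,T]$. The remaining assertions follow from $g=\psi^*\hat g$ and $\operatorname{Rm}(g)=\psi^*\operatorname{Rm}(\hat g)$.

**(c)** Let $g_1,g_2$ be $C^3$ solutions with the same data. We show that they agree for a short time, using only $C^3$ regularity of the initial metric $g_0$. The argument can then be restarted at any time up to which they agree.

Extend $(M,g_0)$ slightly across its boundary. For $a=1,2$, consider the harmonic map flow

$$\partial_t\phi_a=\Delta_{g_a(t),g_0}\phi_a,\qquad\phi_a=\mathrm{id}\ \text{ at }t=0\text{ and on }\partial M.$$

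Its short-time solvability is standard (cf. [H]), and we recall the argument. Write $\phi_a=\exp V$ for an auxiliary smooth metric. The equation becomes

$$\partial_tV-g_a^{ij}\nabla_i\nabla_jV=N(x,t,V,\nabla V),$$

with zero initial and Dirichlet data. We have $N(x,0,0,0)=0$, because the identity is harmonic at $t=0$. So $N$ is Lipschitz from a small ball in $C_0^{1+\alpha}$ to $C_0^\alpha$. The linear Dirichlet problem maps $C_0^\alpha$ to $C_0^{2+\alpha}$, whose inclusion in $C_0^{1+\alpha}$ has small norm on a short time interval. Contraction gives $\phi_a\in C^{2+\alpha}$, and interior Schauder estimates give $C^{3+\alpha}$ in $M^\circ$.

For small $t$, $\phi_a$ is $C^1$-close to the identity and fixes $\partial M$, so it is a diffeomorphism of $M$. Put $\hat g_a=(\phi_a)_*g_a\in C^{1+\alpha}$, and let $W_a$ be its DeTurck field relative to $g_0$. Naturality of the tension field gives

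$$\partial_t\phi_a=-W_a\circ\phi_a .$$

Hence $W_a=0$ on $\partial M$, and $\Phi(\hat g_a)=0$. Proposition 3 gives $\hat g_1=\hat g_2$. Then $\phi_1$ and $\phi_2$ solve the same ODE, which is locally Lipschitz in $M^\circ$. So $\phi_1=\phi_2$ and $g_1=g_2$. ∎

## Appendix: the Sobolev bound of [G, Theorem 1.1]

This appendix is not used above. Fix an atlas of $M$ and numbers

$$p>n+3,\qquad\lambda=1-\tfrac1p<\epsilon<1,\qquad\alpha=1-\tfrac{n+3}p.$$

Take smooth data with $\tilde g(0)=g_0$ that satisfy the boundary conditions at $t=0$. As in [G, Theorem 1.1 and Remark 3.1], let $\Lambda$ bound

$$\|g_0\|_{W^{2,p}},\quad|g_0|_{1+\epsilon},\quad|g_0^{-1}|_0,\quad|\gamma|_{1+\epsilon},\quad|\gamma^{-1}|_0,\quad|\eta|_\epsilon,\quad\sup_t\big(\|\tilde g-g_0\|_{W^{2,p}}+\|\partial_t\tilde g\|_{L^p}\big).$$

Since $W_p^{2,1}\subset C^{1+\alpha}$, the size of the data is controlled by $\Lambda$. Proposition 3 and Corollary 5 give the existence, uniqueness and regularity asserted in that theorem.

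Its remaining assertion is that $u=g-g_0$ has $W_p^{2,1}$ norm below any prescribed bound, for a time depending only on that bound and $\Lambda$. We prove that for small $T$,

$$\|u\|_{W_p^{2,1}(M\times(0,T))}\le c(\Lambda)\,T^\vartheta\quad\text{with }\vartheta=\vartheta(p,\epsilon)>0.\tag{10}$$

*The model.* Let $X_*=W_p^{2,1}$ and $Y_*=L^p\times W_p^{\lambda,\lambda/2}\times W_p^{1+\lambda,(1+\lambda)/2}$, with zero initial traces. The scalar statement (H) holds in these spaces [LSU, Ch. IV]. To repeat the construction in Proposition 2, we need only bound the first spatial derivatives of $\varphi$ in $X_*$.

Let $w\in X_*$ be caloric with Neumann data $\operatorname{div}v$. Solve $(\partial_t-(1+\kappa)\Delta')\varphi=\partial_0w$ on every slice $x^0=\text{const}$. Then $\varphi$ is caloric and satisfies (2).

Each $\xi=\partial_i\varphi$ solves the slice equation with right side $\partial_i\partial_0w\in L^p$. So $\xi$, $\partial_t\xi$ and the tangential second derivatives of $\xi$ are bounded in $L^p$. So is $\partial_0^2\xi=(\partial_t-\Delta')\xi$, and the pure second derivatives control the mixed ones. Injectivity is unchanged. Hence $L_0:X_*\to Y_*$ is an isomorphism.

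*Localization.* Continue $g$ and the data to $t<0$ by their initial values. Localize (8) at a small scale $\ell=\ell(\Lambda)$ on the time interval $[T-\ell^2,T]$, where $T<\ell^2$. Functions in $C^\epsilon$ and $C^{1+\epsilon}$ are multipliers on the two boundary spaces. So $L_g:X_*\to Y_*$ has an inverse bounded independently of $T$.

Let $\chi$ be a spatial cutoff. The components of $L_g(\chi u)$ vanish for $t<0$, and (3) describes them as follows.

1. The first is pointwise at most $c(1+|\partial^2g_0|+|\partial^2\tilde g|)$. Its $L^p$ norm is $O(T^{1/p})$.
2. The second is $f_1+f_2\,\partial(\tilde g-g_0)$, where $|f_1|_\epsilon+|f_2|_\epsilon\le c$ and $f_1=0$ for $t\le0$. By the trace theorem, the last term has norm at most $c\|\tilde g-g_0\|_{W_p^{2,1}}=O(T^{1/p})$.
3. The third is $f_3=-\chi\pi\pi_\gamma g_0$, with $|f_3|_{1+\epsilon}\le c$.

For $\lambda<\epsilon'<\epsilon$, vanishing for $t\le0$ gives $|f_1|_{\epsilon'}+|f_3|_{1+\epsilon'}\le cT^{(\epsilon-\epsilon')/2}$. These Hölder norms dominate the required boundary norms. So $\|L_g(\chi u)\|_{Y_*}\le cT^\vartheta$.

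The solution in $X_*$ with these data equals $\chi u$, because their difference lies in the kernel of $L_g$ on $X^{1+\alpha}$. Summing over a finite cover proves (10). ∎
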